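\documentclass[aps,prd,preprint,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{slashed}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{The Leading Strong CP Phase in Left-Right Higgs Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the minimal left-right theory of Higgs Parity, one symmetry makes the Standard Model quartic vanish at a scale $v'$ and keeps $\bar\theta=0$ through one loop. The two-loop phase has so far been estimated, or computed from subsets of diagrams. We obtain its leading term in closed form when a singlet top partner lies near $v'$ and the other vector-like quarks lie at $\Lambda\gg v'$. This term comes from charged Higgs mixing through a closed quark loop. It is of first order in $v'/\Lambda$ and is enhanced by $m_b/m_d$ and $m_b/m_s$. We show that all other gauge, scalar and Yukawa diagrams, together with the heavy quark threshold, contribute only at second order. An up-sector misalignment of order $V_{cb}$ gives $\bar\theta\sim10^{-8}$--$10^{-7}$, in place of the original estimate of $10^{-11}$. For heavy down-type partners we also find the full dependence of $\bar\theta$ on the down Yukawa matrix, for any up-type spectrum. Nearly degenerate up-type partners with generic mixing must then be degenerate to about $10^{-5}$, compared with the existing bound of $10^{-2}$.
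\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%

Two couplings of the Standard Model (SM) are unexpectedly close to zero: the strong CP phase, $|\bar\theta|\lesssim10^{-10}$~\cite{nEDM}, and the Higgs quartic at energies around $10^{10}$ GeV. Hall and Harigaya traced both to a parity that exchanges the Higgs doublet $H$ with a partner $H'$ and is broken by $\langle H'\rangle=v'$~\cite{HH}. The left-right version of this ``Higgs Parity'' also gives gauge coupling unification~\cite{HH,HH2,CHHL}.

In that theory the quarks obtain masses by mixing with vector-like partners. The top partner must be near $v'$, while the other partners can be at scales $\Lambda\gg v'$, giving a Froggatt-Nielsen hierarchy~\cite{FN}. For such a spectrum Ref.~\cite{HH} estimated the radiative phase to be
\begin{align}
\label{eq:old}
\bar\theta\sim\frac{g_2^2g_3^2}{(16\pi^2)^2}\,\frac{y_b^3}{y_s}\,|V_{cb}|^2\sim10^{-11},
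\end{align}
which is of second order in $v'/\Lambda$.

In this paper we show that there is a term of first order, and we calculate it completely at two loops. For vector-like quarks that are weak singlets,
\begin{align}
\label{eq:main}
\bar\theta=\frac{y_t^3\cos\alpha}{128\pi^2\sin^2\alpha}\,
\im\Big[(h_d^{-1})_{tt}\,(h_d\,c)_{tt}-(h_d)_{tt}\,(h_d^{-1}c)_{tt}\Big]
+O\!\left(\frac{v'^2}{\Lambda^2}\right).
\end{align}
Here $h_d$ is the Hermitian down Yukawa matrix, $c$ is the part of the up Yukawa matrix generated by the two heavy up-type partners, and $\alpha$ is the mixing angle of the right-handed top. The formula is exact in $\alpha$ and independent of the gauge couplings and the scalar potential. Because it contains $h_d^{-1}$, it typically exceeds (\ref{eq:old}) by three to four orders of magnitude.

Parity was proposed as a solution of the strong CP problem in Refs.~\cite{BT,MS}. The quark sector used here is due to Babu and Mohapatra, who showed that the one-loop phase vanishes~\cite{BM}; see also Ref.~\cite{Craig}. De Vries, Draper and Patel computed two-loop corrections in the symmetric phase, leaving aside further insertions of $|H'|^2$~\cite{dVDP}. Hisano {\it et al.} estimated the contribution of invariants that are polynomial in the Yukawa couplings~\cite{HKOY}.

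The closest work is that of Banno, Hisano, Kitahara and Osamura~\cite{BHKO}. They evaluated a set of two-loop Yukawa diagrams and argued that the heavy quark threshold is subdominant. They found that hierarchical spectra with generic mixing violate the experimental bound, and limited the relative splittings of the up-type and down-type partners to about $10^{-2}$ and $10^{-4}$. Their result, Eq.~(3.30) of Ref.~\cite{BHKO}, consists of single flavor traces with at most one inverse power of the fundamental Yukawa couplings. Equation~(\ref{eq:main}) is a product of two traces with two inverse powers, and is not among those terms.

The diagram behind (\ref{eq:main}) is known from radiative Dirac neutrino masses, where its scalar integral has been evaluated~\cite{BH,BHST}. We derive its exact flavor structure, show that it acquires a phase once $v'\neq0$, and show that nothing else competes with it at first order.

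In Section~\ref{sec:model} we define the model. In Section~\ref{sec:loop} we evaluate the diagram for arbitrary masses and mixings. In Section~\ref{sec:theta} we derive (\ref{eq:main}) and results for other spectra, and in Section~\ref{sec:flavor} we work out the consequences for flavor. The appendices contain the proofs of completeness and the loop integral.

%%%%%%%%%%%%%%%%%%%
\section{The Model at Scale $v'$}
\label{sec:model}
%%%%%%%%%%%%%%%%%%%

\subsection{Quark masses}

We study Model A of Ref.~\cite{HH} with singlet partners. Under $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)$ the scalars are $H(1,2,1,\frac12)$ and $H'(1,1,2,\frac12)$. There are three generations of $Q_L(3,2,1,\frac16)$ and $Q_R(3,1,2,\frac16)$, and of the Dirac fields $U(3,1,1,\frac23)$ and $D(3,1,1,-\frac13)$. With $\tilde H=i\sigma_2H^*$,
\begin{align}
\label{eq:L}
-{\cal L}={}&\bar Q_Lx_uU_R\tilde H+\bar Q_Rx_uU_L\tilde H'+\bar U_LM_uU_R\nonumber\\
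&+\bar Q_Lx_dD_RH+\bar Q_Rx_dD_LH'+\bar D_LM_dD_R+{\rm h.c.}
\end{align}
Parity exchanges $L\leftrightarrow R$ and $H\leftrightarrow H'$. It forbids $\theta_{QCD}$ and makes $M_{u,d}$ Hermitian. We take $x_f$ and $M_f$ to be invertible, and write $x_{fa}$ for the columns of $x_f$ in the basis where $M_f$ is diagonal.

The scalar potential is parity symmetric, with a vacuum in which $v=\langle H\rangle\ll v'$. Soft parity breaking by scalar masses of order $v'$ would not alter our results. We set the lepton Yukawa couplings to zero. We also drop terms suppressed by $v/v'$ and the negligible phase generated within the SM~\cite{EG}.

Let $(f,X)$ stand for $(u,U)$ or $(d,D)$. The mass matrix is
\begin{align}
\label{eq:M6}
{\cal M}_f=\begin{pmatrix}0&v\,x_f\\ v'x_f^\dagger&M_f\end{pmatrix}.
\end{align}
At $v=0$ the massless right-handed states obey $M_fX_R=-v'x_f^\dagger f_R$. To first order in $v$ their mass term is therefore
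\begin{align}
\label{eq:h}
-{\cal L}\supset-v\,\bar f_Lh_ff_R,\qquad h_f=v'x_fM_f^{-1}x_f^\dagger=h_f^\dagger .
\end{align}
This is exact in $v'/M_f$, although $f_R$ is not canonically normalized.

After matching to the SM,
\begin{align}
\label{eq:def}
\bar\theta=\theta_h+\arg\det\Gamma_u+\arg\det\Gamma_d .
\end{align}
Here $\theta_h$ is the vacuum angle induced by the heavy fields, and $\Gamma_f=h_f+\dots$ are the amputated Yukawa vertices of the light quarks. Kinetic matrices are positive and drop out of (\ref{eq:def}). We take the tree-level value to be $0$ rather than $\pi$. By ``two-loop'' we mean order $(16\pi^2)^{-2}$ in $\bar\theta$, which includes the three-loop vacuum graphs for $\theta_h$.

\subsection{Propagators}

We use Euclidean momenta and suppress chiral projectors. Define
\begin{align}
\label{eq:Y}
G_f(k)=\big(k^2+M_f^2+v'^2x_f^\dagger x_f\big)^{-1},\qquad
Y_f(k)=v'x_fM_fG_f(k)\,x_f^\dagger .
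\end{align}
At $v=0$, inverting the Dirac operator gives $\langle f_L\bar f_L\rangle=-i\slashed k/k^2$ and
\begin{align}
\label{eq:prop0}
\langle X_R\bar X_L\rangle&=MG,&
\langle X_R\bar f_R\rangle&=\frac{i\slashed k}{k^2}\,v'MGx^\dagger,\nonumber\\
\langle X_L\bar X_R\rangle&=GM,&
\langle f_R\bar X_R\rangle&=\frac{i\slashed k}{k^2}\,v'xGM,
\end{align}
where the label $f$ is omitted. One insertion of $v\bar f_LxX_R+{\rm h.c.}$ then gives
\begin{align}
\label{eq:prop1}
\langle f_L\bar f_R\rangle&=-\frac{vY}{k^2},&
\langle f_L\bar X_L\rangle&=\frac{i\slashed k}{k^2}\,vxMG,\nonumber\\
\langle f_R\bar f_L\rangle&=-\frac{vY^\dagger}{k^2},&
\langle X_L\bar f_L\rangle&=\frac{i\slashed k}{k^2}\,vGMx^\dagger .
\end{align}
Unlike $h_f$, the matrix $Y_f$ is not Hermitian:
\begin{align}
\label{eq:nonH}
Y-Y^\dagger=-v'^3\,xG\,[M,x^\dagger x]\,Gx^\dagger .
\end{align}
This is the source of the phase.

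%%%%%%%%%%%%%%%%%%%
\section{Quark Masses from Charged Higgs Mixing}
\label{sec:loop}
%%%%%%%%%%%%%%%%%%%

\subsection{The closed quark loop}

Let $\phi^+$ and $\phi'^+$ be the charged components of $H$ and $H'$. In Landau gauge both are massless. Their interactions are
\begin{align}
\label{eq:vert}
-{\cal L}\supset\phi^-\big(\bar D_Rx_d^\dagger u_L-\bar d_Lx_uU_R\big)
+\phi'^+\big(\bar u_Rx_dD_L-\bar U_Lx_u^\dagger d_R\big)+{\rm h.c.}
\end{align}
A quark loop adds $\Pi(p)\,\phi^-\phi'^++{\rm h.c.}$ to the Euclidean effective action.

Let the up-type and down-type lines carry momenta $k$ and $q=k+p$. There are four ways to pick the two vertices in (\ref{eq:vert}). At order $v$, Eqs.~(\ref{eq:prop0}) and (\ref{eq:prop1}) show that all four have the factor $2N_c(v/v')\tr[Y_u(k)Y_d^\dagger(q)]$, with $N_c=3$. It is multiplied by $-1/q^2$ for two $x_u$ vertices, by $-1/k^2$ for two $x_d$ vertices, and by $k\cdot q/(k^2q^2)$ for each mixed choice. These add up to $-p^2/(k^2q^2)$, so
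\begin{align}
\label{eq:Pi}
\Pi(p)=-2N_c\frac{v}{v'}\,p^2\int_k\frac{\tr[Y_u(k)Y_d^\dagger(k+p)]}{k^2(k+p)^2},
\qquad\int_k\equiv\int\frac{d^4k}{(2\pi)^4}.
\end{align}
The mixing vanishes at $p=0$, as Goldstone's theorem requires.

\subsection{The correction to the Yukawa matrices}

A $d_L$ can turn into $U$ by emitting $\phi$, and $U$ can turn into $d_R$ by absorbing $\phi'$. Using $\langle\phi^-\phi'^+\rangle=-\Pi^*/p^4$, the induced coefficient of $\bar d_Ld_R$ in $-{\cal L}$ is
\begin{align}
-\int_p x_uM_uG_u(p)\,x_u^\dagger\,\langle\phi^-\phi'^+\rangle
=\int_p\frac{Y_u(p)\,\Pi^*(p)}{v'p^4}.
\end{align}
Comparison with (\ref{eq:h}) gives $h_d\to h_d+\Delta_d$, where
\begin{align}
\label{eq:Delta}
\Delta_d=\frac{2N_c}{v'^2}\int_p\int_k
\frac{Y_u(p)\,\tr[Y_u^\dagger(k)\,Y_d(k+p)]}{p^2\,k^2\,(k+p)^2}.
\end{align}
The up-type correction follows from $u\leftrightarrow d$. Equation~(\ref{eq:Delta}) is finite and holds for arbitrary $x_f$ and $M_f$. It contributes $\im\tr(h_d^{-1}\Delta_d)$ to $\bar\theta$. The open flavor indices of $\Delta_d$ are carried by up-type couplings, so nothing cancels the small eigenvalues of $h_d$.

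After diagonalizing $G_u$ and $G_d$, only one scalar integral appears:
\begin{align}
\label{eq:F3}
F(a,b,z)=(16\pi^2)^2\int_p\int_k\frac{a}{p^2(p^2+a)}\,\frac{b}{k^2(k^2+b)}\,\frac{z}{q^2(q^2+z)} .
\end{align}
We mainly need its limit $z\to\infty$, derived in Appendix~\ref{app:int}:
\begin{align}
\label{eq:F2}
F(a,b)=\frac{\pi^2}{6}(a+b)-a\,{\rm Li}_2\Big(1-\frac ba\Big)-b\,{\rm Li}_2\Big(1-\frac ab\Big),
\qquad F(a,a)=\frac{\pi^2a}{3}.
\end{align}

Two comparisons check the calculation. First, (\ref{eq:F3}) and (\ref{eq:F2}) agree, up to overall normalization, with the longitudinal $W_L$--$W_R$ integral of Ref.~\cite{BHST}, Eqs.~(3.5) and (3.15). Second, the standard vacuum integrals~\cite{DT} give $2N_cF(1,1,1)=3[\pi^2-3\Phi(1)]$, where $\Phi(1)=(4/\sqrt3)\,{\rm Cl}_2(\pi/3)\simeq2.344$. This equals the modulus of the loop function $A$ in Eq.~(21) of Ref.~\cite{dVDP}. That term drops out there for Hermitian $M_f$, as expected in a calculation that omits the insertion (\ref{eq:nonH}).

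%%%%%%%%%%%%%%%%%%%
\section{The Strong CP Phase}
\label{sec:theta}
%%%%%%%%%%%%%%%%%%%

All statements in this section refer to the two-loop $\bar\theta$, with every interaction included. Limits are taken at fixed $x_f$, and remainders are given up to logarithms.

\subsection{Heavy down-type partners}

Let all three $D$ masses become large, with the up sector arbitrary. Decompose
\begin{align}
M_u^2+v'^2x_u^\dagger x_u=\sum_am_a^2P_a,\qquad R_a=x_uM_uP_ax_u^\dagger ,
\end{align}
where the $P_a$ are projectors. Then $Y_u=v'\sum_aR_a/(k^2+m_a^2)$ and $Y_d\to h_d$. Appendix~\ref{app:graphs} shows that in this limit $\bar\theta$ depends on $h_d$ only through $\Delta_d$. Hence
\begin{align}
\label{eq:heavyD}
\bar\theta=\theta_u+\frac{6}{(16\pi^2)^2}\sum_{a,b}\frac{F(m_a^2,m_b^2)}{m_a^2m_b^2}\,
\im\Big[\tr(h_d^{-1}R_a)\,\tr(h_dR_b^\dagger)\Big]+O(M_d^{-2}).
\end{align}
The only flavor parameters in $\theta_u$ are $x_u$ and $M_u$. Since it is CP odd, $\theta_u$ vanishes whenever these two matrices can be made real together. The second term is unchanged by a rescaling of $h_d$, so it survives however heavy the $D$ quarks are.

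\subsection{A hierarchical spectrum}
\label{sec:hier}

Now keep only the top partner $T=U_3$ light, with mass parameter $M$ and coupling $x_{u3}=x\,t$, where $t$ is a unit vector. Let the other five masses scale with $\Lambda$, at arbitrary fixed ratios. Define
\begin{align}
m^2=M^2+x^2v'^2,\qquad \sin\alpha=\frac{xv'}{m},\qquad\cos\alpha=\frac Mm,\qquad
c=v'\sum_{a=1,2}\frac{x_{ua}x_{ua}^\dagger}{M_{ua}} .
\end{align}
The top Yukawa coupling is $y_t=x\sin\alpha$, and we write $A_{tt}=t^\dagger At$.

Appendix~\ref{app:eft} establishes two facts. At order $\Lambda^0$, $\bar\theta$ vanishes to all loop orders. At order $1/\Lambda$ and two loops, it equals $\im\tr(h_d^{-1}\Delta_d)$, evaluated in the effective theory below $\Lambda$. We therefore expand the integrand of (\ref{eq:Delta}) at fixed momenta.

For this purpose write (\ref{eq:Y}) as
\begin{align}
Y_u=v'x_u\frac{M_u}{k^2+M_u^2}x_u^\dagger\,\Big[1+v'^2x_u\frac{1}{k^2+M_u^2}x_u^\dagger\Big]^{-1}.
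\end{align}
Up to $O(\Lambda^{-2})$, the first factor is $c+v'x^2M\,tt^\dagger/(k^2+M^2)$ and the second is $1-x^2v'^2\,tt^\dagger/(k^2+m^2)$. Thus
\begin{align}
\label{eq:Yexp}
Y_u(k)=c+\frac{v'x^2}{k^2+m^2}\,(M-v'c)\,tt^\dagger,\qquad Y_d=h_d .
\end{align}

At first order, the constant term $c$ in (\ref{eq:Yexp}) gives $\tr(h_d^{-1}c)\,(h_d)_{tt}$ and $(h_d^{-1})_{tt}\tr(c\,h_d)$. Both are real, so the divergent integrals multiplying them do not affect $\bar\theta$. The rest is finite, and $F(m^2,m^2)=\pi^2m^2/3$ gives
\begin{align}
\tr(h_d^{-1}\Delta_d)\supset\frac{x^4}{128\pi^2m^2}\,
\big[h_d^{-1}(M-v'c)\big]_{tt}\,\big[(M-v'c)\,h_d\big]_{tt}.
\end{align}
We take the imaginary part at first order in $c$, using $\im(c\,h_d)_{tt}=-\im(h_d\,c)_{tt}$. In a basis $(u,c,t)$ whose third vector is $t$, the result is
\begin{align}
\label{eq:KB}
\bar\theta&=K\sum_{i=u,c}\im(B_i\,c_{it}),\qquad
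K=\frac{x^4Mv'}{128\pi^2m^2}=\frac{y_t^3\cos\alpha}{128\pi^2\sin^2\alpha},\nonumber\\
B_i&=(h_d^{-1})_{tt}(h_d)_{ti}-(h_d)_{tt}(h_d^{-1})_{ti}.
\end{align}
This is Eq.~(\ref{eq:main}).

\subsection{Nearly degenerate up-type partners}

Return to (\ref{eq:heavyD}), now in the basis where $x_u={\rm diag}(x_1,x_2,x)$ is real. Let $M_u=M(1+\epsilon)$, with $\epsilon$ small and Hermitian. The lowest CP-odd invariant of the up sector is $\im(\epsilon_{12}\epsilon_{23}\epsilon_{31})$, so $\theta_u=O(\epsilon^3)$.

With $x_3=x$ and $G_i=(k^2+M^2+x_i^2v'^2)^{-1}$, the first-order change of $Y_u$ is
\begin{align}
\delta(Y_u)_{ij}=v'Mx_ix_j\,\epsilon_{ij}\,(G_j-2M^2G_iG_j).
\end{align}
At first order in $x_{1,2}/x$, this is a Hermitian matrix plus the entries $v'Mx_ix\,\epsilon_{i3}(G_3-G_i)$ in the third column. These entries play the role of $-v'^2x^2c_{it}/(k^2+m^2)$ in (\ref{eq:Yexp}). The same steps then give the complete term linear in $\epsilon$ and $x_{1,2}$,
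\begin{align}
\label{eq:deg}
\bar\theta=\frac{6\,x^3}{(16\pi^2)^2}\Big[F(\cos^2\alpha,1)-\frac{\pi^2}{3}\cos^2\alpha\Big]
\sum_{i=1,2}x_i\,\im(B_i\,\epsilon_{i3}),
\end{align}
where $i=1,2$ stands for $u,c$.

\subsection{An arbitrary spectrum}

The same diagram controls the dependence on the lightest down-type mass for any spectrum. Send only $M_{d1}$ to infinity, and let $n$ be the unit vector orthogonal to $x_{d2}$ and $x_{d3}$. The small eigenvalue of $h_d$ is $y_d\simeq v'|n^\dagger x_{d1}|^2/M_{d1}$. We show in Appendix~\ref{app:graphs} that
\begin{align}
\label{eq:pole}
\bar\theta=\frac{\im(n^\dagger\Delta_d\,n)}{y_d}+O(y_d^0).
\end{align}
The two-loop phase thus has a pole at $y_d=0$, whose residue is given exactly by (\ref{eq:Delta}).

%%%%%%%%%%%%%%%%%%%
\section{Implications for Flavor}
\label{sec:flavor}
%%%%%%%%%%%%%%%%%%%

\subsection{The size of the phase}

At leading order we may use the up-quark mass basis. Then $h_d=V{\rm diag}(y_d,y_s,y_b)V^\dagger$, where $V$ is the CKM matrix and the eigenvalues can have either sign. Apart from these signs, $B_i$ is fixed by measured quantities:
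\begin{align}
B_i=\sum_{j,k}|V_{tj}|^2\,V_{tk}V_{ik}^*\Big(\frac{y_k}{y_j}-\frac{y_j}{y_k}\Big)
\simeq-\frac{y_b}{y_d}V_{td}V_{id}^*-\frac{y_b}{y_s}V_{ts}V_{is}^* .
\end{align}
We use $m_b/m_s\simeq54$, $m_s/m_d\simeq20$, $|V_{td}V_{cd}|\simeq1.9\times10^{-3}$ and $|V_{ts}V_{cs}|\simeq0.040$, with a relative phase of about $23^\circ$~\cite{PDG}. The two terms in $B_c$ then each have modulus close to 2. We find $|B_c|\simeq4$ if $y_dy_s>0$ and $|B_c|\simeq0.8$ otherwise.

As in Ref.~\cite{HH}, we take $y_t=0.5$, $y_b=8\times10^{-3}$ and $y_c=2\times10^{-3}$ at $v'$. Our reference point is $x=1$, for which $\sin\alpha=1/2$ and $K=3.4\times10^{-4}$.

For $M_{u1}\gg M_{u2}$, the entry $c_{ut}$ is of order $y_u$ and can be dropped. Write $c_{ct}=y_c\eta$. For small $\eta$, this parameter is the overlap $x_{u2}^\dagger t/|x_{u2}|$ between the couplings of the charm and top partners. It is not fixed by SM data. With $\delta=\arg(B_c\eta)$, Eq.~(\ref{eq:KB}) becomes
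\begin{align}
\label{eq:num}
\bar\theta\simeq1\times10^{-7}\left(\frac{K}{3.4\times10^{-4}}\right)
\left(\frac{|B_c|}{4}\right)\left(\frac{|\eta|}{0.04}\right)\sin\delta .
\end{align}
At the reference point, $|\bar\theta|<10^{-10}$ requires $|\eta\sin\delta|\lesssim4\times10^{-5}$, or $2\times10^{-4}$ for the other sign of $y_dy_s$. If instead $|\eta\sin\delta|\sim|V_{cb}|$, one needs $|\cos\alpha|\lesssim10^{-2}$.

For nearly degenerate up-type partners, the same point has $x_2\simeq0.06$, and the bracket in (\ref{eq:deg}) equals $0.38$. The charm term is
\begin{align}
\bar\theta\simeq5\times10^{-6}\,\im(B_c\,\epsilon_{23}).
\end{align}
For generic mixing, $|\epsilon_{23}|$ is of the order of the relative mass splitting, which must therefore be of order $10^{-5}$ or less. For heavy down-type partners, this is three orders of magnitude below the up-sector bound quoted in Ref.~\cite{BHKO}.

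\subsection{An aligned up sector}

By (\ref{eq:nonH}), $Y_u$ is Hermitian if $[M_u,x_u^\dagger x_u]=0$, and then (\ref{eq:main}) vanishes. A flavor symmetry can impose this alignment at a high scale $M_G$, but the down sector must break that symmetry. We estimate the resulting phase at leading logarithmic order.

Take $x_u$, $M_u$ and $M_d$ diagonal at $M_G$, with $x_d=V{\rm diag}(\xi_d,\xi_s,\xi_b)$. The flavor-dependent running has the SM form~\cite{MV},
\begin{align}
16\pi^2\frac{dx_u}{d\ln\mu}\supset-\frac32\,x_dx_d^\dagger\,x_u .
\end{align}
Once $U_2$ is integrated out, the same factor acts on each side of $c$. Both $x_{u2}$ and $x_{u3}$ are rotated, giving
\begin{align}
\eta\simeq\frac{3}{16\pi^2}\sum_kw_kV_{ck}V_{tk}^*,\qquad w_k=\xi_k^2\ln\frac{M_G}{|M_{dk}|}.
\end{align}
Keeping the $y_b/y_d$ term of $B_c$, and using $J=\im(V_{td}V_{cb}V_{tb}^*V_{cd}^*)\simeq3\times10^{-5}$, we obtain
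\begin{align}
\label{eq:aligned}
|\bar\theta|\simeq\frac{3J}{16\pi^2}\left|K\,\frac{y_cy_b}{y_d}\,(w_b-w_s)\right|
\simeq4\times10^{-10}\,\frac{|K|}{3.4\times10^{-4}}\,|w_b-w_s| .
\end{align}
No unknown phase appears. For $v'=10^{10}$ GeV, $M_{d3}=10v'$ and $M_G=10^{16}$ GeV, one has $w_b\simeq0.9$. If $w_s$ is small, $\cos\alpha=0.3$ then gives $|\bar\theta|\sim4\times10^{-11}$. Aligned models can therefore be viable, with a phase close to the present limit.

%%%%%%%%%%%%%%%%%%%
\section{Discussion}
%%%%%%%%%%%%%%%%%%%

For a hierarchical spectrum of singlet partners, Eq.~(\ref{eq:main}) replaces the estimate of $\bar\theta$ by a complete leading-order result. The explanation of the vanishing Higgs quartic is unaffected, as is gauge coupling unification. The solution of the strong CP problem, however, needs more than parity and a Froggatt-Nielsen hierarchy. Unless the phase $\delta$ happens to be small, it also needs an aligned up sector or a small vector-like top mass.

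The effect is easy to overlook in an expansion in couplings. The diagram is Hermitian at sixth order in $x_f$, and its phase first appears at eighth order. The two extra powers belong to the top partner, for which $xv'/M$ is not small, so they bring no suppression.

We have not calculated the $O(v'^2/\Lambda^2)$ terms. They matter when (\ref{eq:main}) is suppressed or when down-type partners lie near $v'$, and the diagrams of Refs.~\cite{dVDP,BHKO} must then be included. Nor have we calculated $\theta_u$ for a general up sector. Equation~(\ref{eq:aligned}) is only the leading logarithm of a three-loop effect. Finally, a light bidoublet partner, as occurs in the $SO(10)$ models of Refs.~\cite{HH,HH2,CHHL}, couples $d_R$ directly to $H$ and allows further diagrams. Our result suggests that the two-loop phase in those models should be reexamined.

\appendix

%%%%%%%%%%%%%%%%%%%
\section{Two-loop diagrams for the down Yukawa matrix}
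\label{app:graphs}
%%%%%%%%%%%%%%%%%%%

\subsection{A spurious symmetry}

Assign charges ${\cal Q}=\frac12,-\frac12,1$ to $Q_R$, $H'$, $D_L$, and zero to the other quarks and to $H$. This $U(1)$ has no color anomaly and is broken only by $M_d$. The vacuum preserves ${\cal Q}-T_{3R}$, under which $d_R$ and $D_L$ have charge $1$, while $\phi'^+$ and $W_R^+$ have charge $-1$. We call a $\phi'^\pm$ or $W_R^\pm$ leg a {\it charged leg}.

When the $D$ quarks are integrated out, operators with ${\cal Q}=0$ have coefficients even in $M_d$, and those with ${\cal Q}=1$ have coefficients odd in $M_d$. Up to relative corrections $O(M_d^{-2})$, there are thus two effects. The remaining couplings are renormalized in a parity-symmetric way, and one operator is generated,
\begin{align}
\label{eq:Od}
-{\cal L}\supset-\frac1{v'}(\bar Q_LH)\,h_d\,(H'^\dagger Q_R)+{\rm h.c.},
\end{align}
with $h_d$ Hermitian by parity. To this accuracy $\theta_h$ and $\Gamma_u$ do not depend on $h_d$, and $\Gamma_d$ is linear in it.

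\subsection{Diagrams with one insertion of $h_d$}
\label{app:lemma}

We now classify the diagrams for $\Gamma_d$. The argument allows any number of light $U$ quarks, as well as the neutral dimension-5 vertices of Appendix~\ref{app:eft}. It uses two properties of the vertices other than (\ref{eq:Od}).
\begin{itemize}
\item A vertex on a $Q_L$ line is either a flavor-blind gauge vertex, or it has an $H$ leg and turns $Q_L$ into an $SU(2)_L$ singlet.
\item A vertex on a $d_R$ line is either a flavor-blind neutral gauge vertex, or it has a charged leg.
\end{itemize}

Remove the open quark line from a diagram. A connected piece of the remainder that has $\ell$ loops and is attached by $j$ legs contributes $j-1+\ell$ loops. A piece with $j=1$ is either the external $H$ or a tadpole, and tadpoles are cancelled by the definition of $v'$. An open line with $N$ boson legs therefore implies at least $(N-1)/2$ loops. Equality requires that one leg be the external $H$ and that the others be paired by bare propagators.

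{\it Insertion on the open line.} The insertion divides the line into a left segment, ending on the external $Q_L$, and a right segment, ending on the external $d_R$. Call a segment trivial if it consists of its external field throughout. Its flavor matrix is then the identity.

A nontrivial left segment leaves $Q_L$ and returns to it. Together with the insertion it has at least three $H$ legs. A nontrivial right segment, together with the insertion, has at least two charged legs. If both are nontrivial, then $N\geq5$ and there are at least two loops.

At two loops these five legs are the only ones. One $H$ propagator closes a loop on the left, and one charged propagator closes a loop on the right. The loops meet at most at the local vertex (\ref{eq:Od}), which is a product of a left factor and a right factor. The sum of these diagrams is therefore the product of the two one-loop sums.

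Through two loops, in the regulated theory, the open-line insertions thus give
\begin{align}
(1+Z+A)\,h_d+h_d\,B+A_1h_dB_1 .
\end{align}
Here $Z$ is a number, and the matrices $A$ and $B$ collect the diagrams with only the left or only the right segment nontrivial. None of them depends on $h_d$, and a subscript 1 denotes the one-loop part. In the logarithm of the determinant, the only terms that could depend on $h_d$, beyond $\ln\det h_d$, are
\begin{align}
\tr(h_d^{-1}A_1h_dB_1)-\tfrac12\tr\big(Z_1+h_d^{-1}A_1h_d+B_1\big)^2 .
\end{align}
The dependence cancels between the first term and the cross term of the square.

{\it Insertion on a closed loop.} The piece containing the insertion has $\ell\geq1$. It passes one unit of ${\cal Q}-T_{3R}$ to the open line, so it is attached by a charged leg and has $j\geq2$. At two loops we must have $\ell=1$ and $j=2$. The piece then has at most three legs, counting the external $H$.

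The closed quark loop contains $Q_L$, so it has at least two $H$ legs, and it also has a charged leg. The piece is therefore the bare quark loop. It carries the external $H$ and is joined to the open line by one $H$ propagator and one charged propagator. If the charged boson is $W_R$, the loop is proportional to $p_\mu$ and is annihilated by the Landau-gauge propagator. If it is $\phi'$, the diagram is $\Delta_d$.

Combining the two cases, we have through two loops
\begin{align}
\label{eq:lemma}
\ln\det\Gamma_d=\ln\det h_d+\tr(h_d^{-1}\Delta_d)+(\text{terms independent of }h_d).
\end{align}
This proves (\ref{eq:heavyD}). The quantity $\theta_u$ is the sum of $\theta_h$, $\arg\det\Gamma_u$ and the imaginary part of the last term.

\subsection{The pole at $y_d=0$}

As $M_{d1}\to\infty$, the quantities in (\ref{eq:def}) approach those of the theory without $D_1$. A term growing as $1/y_d$ can come only from the mass which that theory generates for the down quark of flavor $n$. We extract it from the one-particle irreducible mass matrix.

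At one loop, flavor $n$ mixes only with $D_R$, through $\phi$ exchange, and with $D_L$, through $\phi'$ exchange. These mixings give no mass at second order, because the $DD$ block of the inverse of (\ref{eq:M6}), restricted to the other two flavors, is zero.

It remains to find the $nn$ entry. Since $n^\dagger x_d=0$, the open line begins with a transition from $Q_L$ to an up-type singlet, and ends with a charged vertex from an up-type singlet to $d_R$. If a closed loop absorbs the charge of this leg, the counting above gives $\Delta_d$.

Otherwise the line has a second charged vertex of opposite orientation, and it must also reach a down-type singlet by way of $Q_L$. It then has at least five legs. At two loops their order is forced,
\begin{align}
Q_L\to\text{up}\to Q_L\to\text{down}\to\text{up}\to d_R ,
\end{align}
with $H$ legs at the first three steps and charged legs at the last two. Such a diagram falls apart when the middle down-type line is cut, so it is reducible. This proves (\ref{eq:pole}).

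%%%%%%%%%%%%%%%%%%%
\section{Completeness at first order in $v'/\Lambda$}
\label{app:eft}
%%%%%%%%%%%%%%%%%%%

\subsection{The effective theory}

Integrate out the five heavy quarks with parity unbroken. The parameters $x$, $t$, $M$, $c$ and $h_d$ are now those of the effective theory. Their tree-level values suffice in the two-loop result. Choose $t$ as the third basis vector and denote the other two directions by $\perp$.

The renormalizable theory conserves CP and has a symmetry $U(2)_L\times U(2)_R$ acting on $Q_L^\perp$ and $Q_R^\perp$. At each order in loops and in $1/\Lambda$, the quantities $\theta_h$, $\Gamma_u$ and $\Gamma_d$ are therefore covariant polynomials in the couplings of higher-dimensional operators. The coefficients of these polynomials are real Euclidean integrals.

After use of the equations of motion, the dimension-5 operators are (\ref{eq:Od}), the dipole operators of $T$, and
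\begin{align}
-{\cal L}\supset-\frac1{v'}(\bar Q_L\tilde H)\,c\,(\tilde H'^\dagger Q_R)
+\big(\kappa|H|^2+\kappa^*|H'|^2\big)\bar T_LT_R+{\rm h.c.}
\end{align}
Parity makes $c$ Hermitian and the dipole coefficients real. The flavor singlets of order $1/\Lambda$ are then $c_{33}$, $(h_d)_{33}$, the dipole coefficients and $\kappa$. Only $\kappa$ can be complex.

Since $\Gamma_d$ and $\Gamma_u^{\perp\perp}$ start at order $1/\Lambda$, we need them through order $1/\Lambda^2$. Three types of dimension-6 operator contribute to them:
\begin{align}
{\cal O}_1&=C_{ijkl}\,(\bar Q_L^i\gamma^\mu Q_L^j)(\bar Q_R^k\gamma_\mu Q_R^l),\nonumber\\
{\cal O}_2&=C'_{ijkl}\,(\bar Q_L^iQ_R^j)(\bar Q_L^kQ_R^l),\nonumber\\
{\cal O}_3&=C''\,(\tilde H^\dagger D_\mu H)(\tilde H'^\dagger D^\mu H')^\dagger .
\end{align}
All color and Lorentz contractions are understood, and in ${\cal O}_2$ both pairs of doublets are contracted antisymmetrically.

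To see that this list is complete, note that an operator contributing to $\Gamma_u^{\perp\perp}$ has ${\cal Q}=0$ and contains $\bar Q_L$ and $Q_R$. If these are its only fermions, it has odd numbers of $H$ and of $H'$ fields and an even number of derivatives, so its dimension is odd. With four fermions it is ${\cal O}_1$.

An operator contributing to $\Gamma_d$ has ${\cal Q}=1$. Let $N_\psi$ count fields minus their conjugates. The gauged $U(1)$ and baryon number imply
\begin{align}
N_H-N_{Q_L}=N_{Q_R}-N_{H'}=2{\cal Q}=2 .
\end{align}
The lowest $SU(2)_L$ singlets with $N_H-N_{Q_L}=2$ are $\bar Q_LH$, $\bar Q_L\bar Q_L$ and $\tilde H^\dagger D_\mu H$, and similarly on the right. Through dimension 6, their Lorentz-invariant products with zero baryon number are (\ref{eq:Od}), ${\cal O}_2$ and ${\cal O}_3$.

\subsection{The phase of $\kappa$}

The coupling $\kappa$ is a polynomial in the six vectors $x_{fa}$, with real coefficients. It is invariant under a common unitary rotation of these vectors and under the rephasing of each. It is thus built from closed chains of inner products. Chains of length one or two are real, so $\im\kappa$ needs at least six Yukawa couplings. A four-field operator generated at $L$ loops carries at most $2L+2$ of them. Hence $\im\kappa$ starts at two loops, and only its tree-level effect matters.

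That effect is the replacement $M\to M'=M+\kappa^*v'^2$. The determinant of the $4\times4$ up-type mass matrix is
\begin{align}
-v^3\big(x^2v'\det c^{\perp\perp}+M'\det c\big).
\end{align}
The second term is already smaller than the first by a factor of order $1/\Lambda$. So $\im\kappa$ enters the two-loop $\bar\theta$ only at order $1/\Lambda^2$, and we may treat every singlet of order $1/\Lambda$ as real.

\subsection{The threshold and the up quarks}

The angle $\theta_h$ is a CP-odd singlet. It therefore vanishes through order $1/\Lambda$, and $\Gamma_u^{33}$ is real to the same order. Write $\det\Gamma_u=\Gamma_u^{33}\det S$, where
\begin{align}
S=\Gamma_u^{\perp\perp}-\Gamma_u^{\perp3}\,\Gamma_u^{3\perp}/\Gamma_u^{33}.
\end{align}
The matrix $S$ is a bifundamental of $U(2)_L\times U(2)_R$ with ${\cal Q}=0$. Through order $1/\Lambda^2$ it is a real linear combination of
\begin{align}
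c^{\perp\perp},\qquad c^{\perp\perp}\times(\text{singlet}),\qquad
h_d^{\perp\perp}(h_d)_{33}^*,\qquad c^{\perp3}c^{3\perp},\qquad C_{i33j}.
\end{align}
The first four are Hermitian. For the last, Hermiticity of ${\cal O}_1$ gives $C_{ijkl}^*=C_{jilk}$ and parity gives $C_{ijkl}=C_{klij}$, so $C_{i33j}^*=C_{j33i}$. Thus $S$ is Hermitian, and $\det\Gamma_u$ has no phase through order $1/\Lambda$.

\subsection{The down quarks}

At leading order in $1/\Lambda$, covariance allows only a rescaling of each block of $h_d$ by a real number. With factors $r_1,\dots,r_4$ for the blocks $\perp\perp$, $\perp\!3$, $3\!\perp$ and $33$,
\begin{align}
\det\Gamma_d=r_1^2r_4\,(h_d)_{33}\det h_d^{\perp\perp}
-r_1r_2r_3\;h_d^{3\perp}\,{\rm adj}(h_d^{\perp\perp})\,h_d^{\perp3},
\end{align}
which is real. At this order $\theta_h=0$ and $S$ is a real multiple of $c^{\perp\perp}$. None of these statements involves $\kappa$, so $\bar\theta$ vanishes at order $\Lambda^0$ to all loop orders.

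At the next order, $\Gamma_d$ receives insertions of ${\cal O}_2$ and ${\cal O}_3$. Neither is generated at tree level, since tree exchange of a heavy quark gives operators with exactly two light quarks. Each needs a further loop to contribute to $\Gamma_d$. At two-loop order they therefore enter only as $\im\tr(h_d^{-1}\delta\Gamma_d)$, with $\delta\Gamma_d$ from a one-loop insertion.

For ${\cal O}_3$, parity makes $C''$ real, and $\delta\Gamma_d$ is a real multiple of $tt^\dagger$. For ${\cal O}_2$, the loop replaces one pair $Q_R\bar Q_L$ by a real multiple of $\tilde H'\tilde H^\dagger\,tt^\dagger$. This replacement respects parity, so it yields an operator of the form (\ref{eq:Od}) with a Hermitian coefficient. In both cases the trace is real.

All remaining diagrams have one insertion of $h_d$ and at most one neutral dimension-5 vertex, so (\ref{eq:lemma}) applies. Its $h_d$-independent terms are flavor singlets and are real through order $1/\Lambda$. The only phase left is $\im\tr(h_d^{-1}\Delta_d)$, as used in Section~\ref{sec:hier}.

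%%%%%%%%%%%%%%%%%%%
\section{The loop integral}
\label{app:int}
%%%%%%%%%%%%%%%%%%%

For $z\to\infty$ the last factor in (\ref{eq:F3}) becomes $1/(k+p)^2$, whose angular average in four dimensions is $1/\max(k^2,p^2)$. With $s=p^2$ and $s'=k^2$,
\begin{align}
F(a,b)=\int_0^\infty\!\!\int_0^\infty\frac{ab\;ds\,ds'}{(s+a)(s'+b)\max(s,s')}
=b\,I(a/b)+a\,I(b/a),
\end{align}
where
\begin{align}
I(r)=\int_0^\infty\frac{r\ln(1+s)}{s(s+r)}\,ds .
\end{align}
We have $I(0)=0$, and integration by parts gives
\begin{align}
I'(r)=\int_0^\infty\frac{ds}{(1+s)(s+r)}=\frac{\ln r}{r-1}.
\end{align}
Therefore $I(r)=\pi^2/6-{\rm Li}_2(1-r)$, which yields (\ref{eq:F2}).

\end{document}
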